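\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\dimwl{\dim_{\mathsf{WL}}}
\def\cK{{\mathcal K}}
\def\cD{{\mathcal D}}
\def\torso#1#2{#1\langle #2\rangle}

\begin{document}

\title[The WL dimension of graphs excluding a 2-apex forest]
{On the Weisfeiler-Leman dimension of graphs excluding a 2-apex forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a graph on $h$ vertices that becomes a forest after two vertices are deleted. We show that the Weisfeiler-Leman dimension of the class of $H$-minor-free graphs is at most $4h+2$, which is optimal up to a constant factor. In particular, the graphs without a $K_{3,t}$ minor have dimension $\Theta(t)$. A linear bound was known for graphs of given Euler genus (Grohe and Kiefer, 2019).
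\end{abstract}

\maketitle

\section{Introduction}

The $d${\bf -dimensional} Weisfeiler-Leman algorithm (the $d$-{\bf dim WL}) computes an isomorphism-invariant coloring of the $d$-tuples of vertices of a graph. It {\bf identifies} a graph $X$ if this coloring distinguishes $X$ from every graph not isomorphic to~$X$. The least such $d$ is the {\bf WL dimension} $\dimwl(X)$, and the WL dimension of a class is the supremum of this number over its members. By \cite{CFI}, one has $\dimwl(X)\le d$ exactly when $X$ can be defined up to isomorphism in first-order logic with counting using $d+1$ variables. The same paper gives graphs of bounded degree whose WL dimension is linear in the number of vertices.

Grohe \cite{Grohe} proved that the WL dimension is finite for every class with an excluded minor. The bounds that come from his proof are enormous, and much subsequent work has been aimed at finding the right ones. For planar graphs, the bound $3$ was obtained in \cite{KPS} and has recently been lowered to $2$ in \cite{GMRV}. Linear bounds are known in terms of treewidth \cite{KN} and of Euler genus \cite{GK}. Among dense graphs, explicit bounds are available, for example, in terms of rank width \cite{GN} and for permutation graphs \cite{GGP}. Each of these proofs starts from a description of the graphs in question: an embedding, a decomposition, or a pair of transitive orientations.

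Here we obtain a bound directly from the excluded minor. A graph is called a {\bf $2$-apex forest} if it has two vertices whose deletion leaves a forest. The basic example is $K_{3,t}$.

\begin{theorem}\label{thm:main}
Let $H$ be a $2$-apex forest with $h$ vertices. Then the Weisfeiler-Leman dimension of the class of $H$-minor-free graphs is at most $4h+2$. It is also at least $ch$, where $c>0$ is an absolute constant.
\end{theorem}

\begin{corollary}\label{cor:k3t}
The Weisfeiler-Leman dimension of the class of $K_{3,t}$-minor-free graphs is $\Theta(t)$ and does not exceed $4t+14$.
\end{corollary}

To our knowledge, no linear bound was known even in this special case. It contains the case of bounded genus, because a graph of Euler genus $g$ has no $K_{3,2g+3}$ minor, whereas for $t\ge 3$ the genus of $K_{3,t}$-minor-free graphs is unbounded.

Theorem \ref{thm:main} adds a third term to a known sequence. If $H$ is a forest, then the $H$-minor-free graphs have pathwidth $O(h)$, see \cite{BRST}. If $H$ is a forest plus one vertex, then they have treewidth $O(h)$, see \cite{LS,LY}. With two extra vertices the treewidth may be unbounded, but the WL dimension is still $O(h)$.

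The bound remains linear when one adds apex vertices and takes clique-sums. Let $\cK(H,a)$ be the class of graphs having a tree decomposition in which every torso can be made $H$-minor-free by deleting at most $a$ vertices.

\begin{theorem}\label{thm:sums}
Let $H$ be a $2$-apex forest with $h$ vertices. Then the Weisfeiler-Leman dimension of the class $\cK(H,a)$ is at most $4h+3a+2$.
\end{theorem}

For instance, the clique-sums of graphs of Euler genus at most $g$ with at most $a$ apex vertices have dimension at most $8g+3a+26$. For genus alone this is weaker than the bound $4g+3$ of \cite{GK}, but the proof is short and uses no topology. We do not determine the order of the WL dimension for an arbitrary excluded minor; see Remark \ref{rem:limit}.

The argument runs as follows. Individualize a few vertices of a graph $X$ and apply the naive refinement (the $1$-dim WL). The color classes of size at least~$2$ fall into groups, called clusters, with no edges between different groups. We observe that every cluster, together with one neighboring vertex, splits into two connected sets, each of which is adjacent to all the other neighbors of the cluster (Lemma~\ref{lm:two}). These two sets will represent the two extra vertices of $H$.

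The forest is supplied by the choice of the individualized vertices: we take them to be the roots of a model of a tree. If sufficiently many disjoint paths led from the roots to a cluster, then $H$ would be a minor of $X$. Hence every cluster is cut off by a small separator. The roots can be placed so that the parts cut off contain at most half of a prescribed set of vertices. This keeps the number of individualized vertices under control when the argument is repeated inside those parts.

Three ideas are borrowed. Building a minor from disjoint trees that pass through the classes of a stable coloring is the method of Grohe, Neuen and Wiebking \cite{GNW}. The closest result to ours is due to Neuen \cite{Neuen}, who used this method to find small separators in $K_{3,t}$-minor-free graphs. In both papers the small color classes are split artificially and then handled by group-theoretic algorithms, so no bound on the WL dimension follows. Lemma \ref{lm:tree} adapts a lemma of Leaf and Seymour \cite{LS}, whose argument goes back to \cite{BRST,D}. Finally, the halving of the boundary is the device used by Robertson and Seymour \cite{RS} to approximate treewidth.

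Sections \ref{sect:minors} and \ref{sect:equitable} contain the required facts about minors and about the WL algorithm, respectively. In Section \ref{sect:split} we give a condition on clusters that bounds the WL dimension, and in Section \ref{sect:clusters} we verify it for $\cK(H,a)$. The two theorems are deduced in Section \ref{sect:main}.

\subsection*{Notation.}
Graphs are finite, simple and undirected. They may have colored vertices; the colors are preserved by isomorphisms and ignored when minors are taken.

Let $X=(\Omega,E)$ be a graph and $\Delta\subseteq\Omega$. We write $X_\Delta$ for the subgraph induced by $\Delta$, and $X-\Delta$ for $X_{\Omega\setminus\Delta}$. The set of vertices outside $\Delta$ having a neighbor in $\Delta$ is denoted by $N(\Delta)$. The set $\Delta$ is {\bf connected} if it is non-empty and $X_\Delta$ is connected, and a {\bf component} is a maximal connected set. Two disjoint sets are {\bf adjacent} if some edge joins them.

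The length of a tuple $x$ of vertices is denoted by $|x|$, and $x\alpha$ is the tuple $x$ with the vertex $\alpha$ appended. In expressions such as $X-x$ or $\Delta\cup x$, a tuple stands for the set of its entries.

\section{Minors and separators}\label{sect:minors}

\subsection{Basic definitions.}
A {\bf model} of a graph $H$ in $X$ is a family of pairwise disjoint connected sets $B_t$, indexed by the vertices of $H$, such that $B_t$ and $B_u$ are adjacent whenever $t$ and $u$ are adjacent in $H$. If there is no such model, then $X$ is {\bf $H$-minor-free}.

For $Y\subseteq\Omega$, let $\torso{X}{Y}$ be the graph on $Y$ in which two distinct vertices are adjacent if $X$ contains a path between them with no inner vertex in $Y$.

\begin{lemma}\label{lm:trace}
Let $B$ be a connected set of $X$ that meets $Y$. Then $B\cap Y$ is connected in $\torso XY$. If $B'$ is another such set, disjoint from $B$ and adjacent to it, then $B\cap Y$ and $B'\cap Y$ are adjacent in $\torso XY$.
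\end{lemma}
\begin{proof}
The vertices of $Y$ on a path of $X$, taken in their order, form a path of $\torso XY$. Apply this to paths inside $B$, and to a path inside $B\cup B'$ from $B\cap Y$ to $B'\cap Y$.
\end{proof}

\subsection{Large sets.}
Given $S\subseteq\Omega$, we call a set of vertices {\bf $S$-large} if it contains more than $|S|/2$ elements of $S$. Any two $S$-large sets intersect. In particular, a subgraph of $X$ has at most one $S$-large component.

Recall that the {\bf torso} of a bag in a tree decomposition is obtained from the subgraph induced by the bag by turning its intersection with each neighboring bag into a clique.

\begin{lemma}\label{lm:bag}
Let $X\in\cK(H,a)$ and $S\subseteq\Omega$. Then there are disjoint sets $A,Y\subseteq\Omega$ such that $|A|\le a$, the graph $\torso{(X-A)}{Y}$ is $H$-minor-free, and $X-(A\cup Y)$ has no $S$-large component.
\end{lemma}
\begin{proof}
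Take a tree decomposition witnessing that $X\in\cK(H,a)$. Suppose that the deletion of any bag leaves an $S$-large component. From each node of the tree, direct the edge leading to the branch that contains this component. Some edge is directed both ways, and this yields two disjoint $S$-large sets, which is impossible.

Thus some bag leaves no $S$-large component. Write it as a disjoint union $A\cup Y$, where $|A|\le a$ and the torso becomes $H$-minor-free when $A$ is deleted. The neighbors of any component of $X-(A\cup Y)$ form a clique in the torso. Hence $\torso{(X-A)}{Y}$ is a subgraph of the torso with $A$ deleted.
\end{proof}

\subsection{Rooted models of trees.}
In this subsection, $G$ is an induced subgraph of $X$, and $N(\cdot)$ is taken in $G$. We fix $S\subseteq\Omega$, a set $Y$ of vertices of $G$, and a positive integer $h$, and we assume that
\begin{enumerate}
\item[(L1)] the graph $G-Y$ has no $S$-large component,
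\item[(L2)] for every set $C$ of at most $h$ vertices of $G$, the graph $G-C$ has an $S$-large component, denoted by $L(C)$.
\end{enumerate}
By (L1), every $L(C)$ meets $Y$. Since $L(C)$ is also a component of $G-N(L(C))$, we have
\begin{equation}\label{eq:N}
N(L(C))\subseteq C\quad\text{and}\quad L\bigl(N(L(C))\bigr)=L(C).
\end{equation}

\begin{lemma}{\rm (cf. \cite{LS})}\label{lm:tree}
Let $T$ be a tree with $h$ vertices. Then $G$ has a set $U$ of $h$ vertices and pairwise disjoint connected sets $B_t$, indexed by the vertices of $T$, such that
\begin{enumerate}
\item[(i)] each $B_t$ is disjoint from $L(U)$ and contains exactly one vertex of $U$;
\item[(ii)] the sets $B_t\cap Y$ form a model of $T$ in $\torso GY$;
\item[(iii)] $L(C)\not\subseteq L(U)$ whenever $|C|<|U|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Order the vertices $t_1,\ldots,t_h$ of $T$ so that the first $j$ of them induce a tree $T_j$ for every $j\ge 1$, and let $T_0$ be empty. Call a set $U$ of size $j\le h$ admissible if (i)--(iii) can be satisfied with $T_j$ in place of $T$. The empty set is admissible. Choose an admissible $U$ with $|L(U)|$ minimal, and suppose that $j=|U|<h$. In each of the two cases below we contradict the minimality.

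\smallskip
{\it Case 1: there is a set $C$ with $|C|\le j$ and $L(C)\subsetneq L(U)$.}
By (iii) and Eq.~\eqref{eq:N}, we have $|C|=j$ and $C=N(L(C))$. Therefore both $U$ and $C$ are contained in
\[
W=(U\cup L(U))\setminus L(C).
\]
We claim that $G_W$ contains $j$ disjoint paths from $U$ to $C$. Otherwise, by Menger's theorem, some set $C'\subseteq W$ with $|C'|<j$ meets all paths from $U$ to $C$ in $G_W$. As $C'$ is disjoint from $L(C)$, we have $L(C)\subseteq L(C')$. By (iii), the set $L(C')$ also contains a vertex outside $L(U)$. Take a shortest path in $L(C')$ from $L(C)$ to such a vertex. Without its first vertex, it is a path from $C$ to $U$ in $G_W$ that avoids $C'$. This contradiction proves the claim.

Each of the $j$ paths contains exactly one vertex of $U$ and exactly one vertex of $C$, and its vertices outside $U$ lie in $L(U)$. Add each path to the set $B_t$ containing its vertex in $U$. The new sets are disjoint and connected, and they satisfy (i) for $C$. They satisfy (ii) by Lemma \ref{lm:trace}. Condition (iii) for $C$ follows from that for $U$. Thus $C$ is admissible, a contradiction.

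\smallskip
{\it Case 2: there is no such set $C$.}
We choose a vertex $\beta\in L(U)\cap Y$. If $j=0$, the choice is arbitrary. If $j>0$, let $t$ be the neighbor of $t_{j+1}$ in $T_j$, and let $\alpha$ be the vertex of $B_t\cap U$. By (iii) and Eq.~\eqref{eq:N}, we have $U=N(L(U))$. So there is a path that starts at $\alpha$, continues inside $L(U)$, and ends as soon as it reaches $L(U)\cap Y$. Let $\beta$ be its last vertex. Applying Lemma \ref{lm:trace} to $\{\beta\}$ and to the union of $B_t$ with the rest of this path, we see that $\beta$ has a neighbor in $B_t\cap Y$ in the graph $\torso GY$.

Put $U'=U\cup\{\beta\}$ and $B_{t_{j+1}}=\{\beta\}$. Then $L(U')\subsetneq L(U)$, and conditions (i) and (ii) hold for $U'$ and $T_{j+1}$. Condition (iii) holds by the assumption of this case. Thus $U'$ is admissible, a contradiction.
\end{proof}

\section{Equitable partitions and equivalent tuples}\label{sect:equitable}

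\subsection{Equitable partitions.}
A partition of the vertex set of $X$ into {\bf cells} is {\bf equitable} if, for any two cells $\Delta$ and $\Gamma$, all vertices of $\Delta$ have the same number of neighbors in $\Gamma$. So if two cells are adjacent, then every vertex of either cell has a neighbor in the other. A vertex is {\bf fixed} if it forms a cell by itself. A fixed vertex is adjacent to all or none of the vertices of any cell.

Consider the graph whose vertices are the cells of size at least $2$, with the adjacency just described. The union of the cells in one component of this graph is called a {\bf cluster}. Every vertex is either fixed or lies in a unique cluster. A cluster $\Lambda$ need not be connected in $X$, but all vertices of $N(\Lambda)$ are fixed.

\begin{lemma}\label{lm:union}
Let $C$ be a set of fixed vertices, and let $D$ be a component of $X-C$ that contains a fixed vertex. Then $D$ is a union of cells, and it contains every cluster that it meets.
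\end{lemma}
\begin{proof}
Let $\gamma\in D$ be fixed, let $\alpha\in D$, and let $\beta$ lie in the cell of $\alpha$. Given a walk in $D$ from $\alpha$ to $\gamma$, there is a walk from $\beta$ through the same sequence of cells. It avoids $C$ and ends at $\gamma$, so $\beta\in D$. Furthermore, a cell of size at least $2$ that is adjacent to a cell inside $D$ is disjoint from $C$. Hence it meets $D$ and is contained in it.
\end{proof}

\subsection{Equivalent tuples.}
Fix an integer $k\ge 3$ and graphs $X=(\Omega,E)$ and $X'=(\Omega',E')$. For tuples $x$ of $X$ and $x'$ of $X'$ of the same length, at most $k$, we write $x\equiv x'$ if they satisfy the same formulas of first-order logic with counting in $k$ variables. By \cite{CFI}, the empty tuples are equivalent if and only if the $(k-1)$-dim WL does not distinguish $X$ and $X'$. We need only two standard properties of equivalent tuples $x\equiv x'$ (see \cite{CFI,Hella}):
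\begin{enumerate}
\item[(E1)] the mapping $x_i\mapsto x'_i$ is an isomorphism of the induced subgraphs, and the equivalence is preserved if entries are deleted, repeated or permuted in the same way in both tuples, the length remaining at most $k$;
\item[(E2)] if $|x|<k$, then there is a bijection $f\colon\Omega\to\Omega'$ such that $x\alpha\equiv x'f(\alpha)$ for all $\alpha\in\Omega$.
\end{enumerate}

\subsection{Naive refinement.}
For a tuple $x$ of $X$, let $\chi^0_x(\alpha)$ consist of the initial color of $\alpha$ and the set $\{i:\ x_i=\alpha\}$. Let $\chi_x^{j+1}(\alpha)$ consist of $\chi_x^j(\alpha)$ and the multiset of the values of $\chi_x^j$ on the neighbors of $\alpha$. The {\bf stable color} $\chi_x(\alpha)$ is the sequence of all $\chi_x^j(\alpha)$, $j\ge0$.

Two vertices of the same stable color, in one graph or in two different graphs, have equally many neighbors of each stable color. In particular, the classes of $\chi_x$ form an equitable partition of $X$, in which all entries of $x$ are fixed.

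\begin{lemma}\label{lm:colors}
Let $x\equiv x'$ and $|x|\le k-2$. If $x\alpha\equiv x'\alpha'$, then $\chi_x(\alpha)=\chi_{x'}(\alpha')$. Consequently, $\chi_x$ and $\chi_{x'}$ take each value equally often.
\end{lemma}
\begin{proof}
We show that $\chi^j_x(\alpha)=\chi^j_{x'}(\alpha')$ by induction on $j$. For $j=0$, use (E1). By (E2), there is a bijection $f$ with $x\alpha\beta\equiv x'\alpha'f(\beta)$ for all $\beta$. It takes the neighbors of $\alpha$ onto those of $\alpha'$, and $x\beta\equiv x'f(\beta)$. This gives the induction step. The last statement follows from (E2).
\end{proof}

\subsection{Similar components.}
Let $y\equiv y'$ and $|y|\le k-3$. Components $D$ of $X-y$ and $D'$ of $X'-y'$ are called {\bf similar} if $y\alpha\equiv y'\alpha'$ for some $\alpha\in D$ and $\alpha'\in D'$.

\begin{lemma}\label{lm:similar}
With $y$ and $y'$ as above, the following statements hold.
\begin{enumerate}
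\item[(i)] If $D$ and $D'$ are similar, then there is a bijection $f\colon D\to D'$ such that $y\beta\equiv y'f(\beta)$ for all $\beta\in D$. In particular, $y_i\in N(D)$ if and only if $y'_i\in N(D')$.
\item[(ii)] There is a bijection from the components of $X-y$ to those of $X'-y'$ that takes each component to a similar one.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y\alpha\equiv y'\alpha'$, where $\alpha\in D$ and $\alpha'\in D'$. We claim that if $y\alpha\beta\equiv y'\alpha'\beta'$ and $X-y$ has a walk of length $\ell$ from $\alpha$ to $\beta$, then $X'-y'$ has a walk of length $\ell$ from $\alpha'$ to $\beta'$. This is clear for $\ell=0$. For $\ell>0$, let $\gamma$ precede $\beta$ on the walk, and use (E2) to find $\gamma'$ with $y\alpha\beta\gamma\equiv y'\alpha'\beta'\gamma'$. Then $\gamma'$ and $\beta'$ are adjacent vertices of $X'-y'$, and induction applies to $\gamma$ and $\gamma'$. By the claim and by symmetry, the bijection given by (E2) for $y\alpha\equiv y'\alpha'$ takes $D$ onto $D'$. This proves (i).

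Define the type of a vertex $\beta$ of $X$ to be the equivalence class of $y\beta$, and do the same in $X'$. Statement (i) also applies to two components of the same graph. So any two components in which a type $\tau$ occurs have the same number of vertices of every type. By (E2), the graphs $X$ and $X'$ have equally many vertices of type $\tau$. Hence they have equally many components in which $\tau$ occurs, and (ii) follows.
\end{proof}

\section{Splittable graphs and their isomorphisms}\label{sect:split}

The following property says that, once a few vertices are individualized, the refinement fixes everything except parts that lie behind small separators.

\begin{definition}\label{def:split}
A graph $X=(\Omega,E)$ is {\bf $(p,q)$-splittable} if for every $S\subseteq\Omega$ there is a set $U\subseteq\Omega$, $|U|\le q$, with the following property. For every equitable partition in which all vertices of $S\cup U$ are fixed, and for every cluster $\Lambda$ of this partition, there is a set $C\subseteq\Omega$ such that
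\begin{enumerate}
\item[(S1)] $|C|\le p$ and $|U\cup C|\le q$;
\item[(S2)] each component of $X-C$ that meets $\Lambda$ is disjoint from $U$ and is not $S$-large.
\end{enumerate}
\end{definition}

\begin{theorem}\label{theo:split}
If $X$ is $(p,q)$-splittable, then $\dimwl(X)\le 2p+q+3$.
\end{theorem}

For the rest of the section, let $X$ be $(p,q)$-splittable, let $X'$ be an arbitrary graph, and put $k=2p+q+4$.

A connected set $\Delta\subseteq\Omega$ with $|N(\Delta)|\le 2p$ is called {\bf good} if the following holds. Whenever $s$ is a tuple listing $N(\Delta)$ without repetitions, $s\equiv s'$, and $\Delta'$ is a component of $X'-s'$ similar to $\Delta$, the mapping $s\mapsto s'$ extends to an isomorphism from $X_{\Delta\cup s}$ to $X'_{\Delta'\cup s'}$.

\begin{lemma}\label{lm:glue}
Let $y\equiv y'$, where $|y|\le k-3$, and let $x$ and $x'$ be initial segments of $y$ and $y'$ of the same length. Let $\Gamma$ be a union of good components of $X-y$. Then there are a union $\Gamma'$ of components of $X'-y'$ and an isomorphism
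\[
g\colon X_{\Gamma\cup y}\to X'_{\Gamma'\cup y'}
\]
that takes $y$ to $y'$ and satisfies $\chi_x(\beta)=\chi_{x'}(g(\beta))$ for all $\beta\in\Gamma\cup y$.
\end{lemma}
\begin{proof}
Let $D\mapsto D'$ be the bijection from Lemma \ref{lm:similar}(ii). For a component $D\subseteq\Gamma$, choose a subtuple $s$ of $y$ listing $N(D)$ without repetitions. By Lemma \ref{lm:similar}(i), the corresponding subtuple $s'$ of $y'$ lists $N(D')$. So $D$ and $D'$ are components of $X-s$ and $X'-s'$, and they are similar by (E1). As $D$ is good, the mapping $s\mapsto s'$ extends to an isomorphism $X_{D\cup s}\to X'_{D'\cup s'}$. The union of these isomorphisms and the mapping $y\mapsto y'$ is an isomorphism $g$ of the required form.

We verify that $\chi^j_x(\beta)=\chi^j_{x'}(g(\beta))$ by induction on $j$. If $\beta$ is an entry of $y$, this holds for all $j$ by (E1) and Lemma \ref{lm:colors}. Let $\beta\in\Gamma$. The case $j=0$ is clear. All neighbors of $\beta$ in $X$ lie in the domain of $g$, and all neighbors of $g(\beta)$ in $X'$ lie in its image. Thus $g$ takes the former onto the latter, which gives the induction step.
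\end{proof}

\begin{lemma}\label{lm:good}
Every connected set $\Delta\subseteq\Omega$ with $|N(\Delta)|\le 2p$ is good.
\end{lemma}
\begin{proof}
We use induction on $|\Delta|$. Let $s$, $s'$ and $\Delta'$ be as in the definition, and choose $\alpha\in\Delta$ and $\alpha'\in\Delta'$ with $s\alpha\equiv s'\alpha'$. Put
\[
S=N(\Delta)\cup\{\alpha\},
\]
so that $|S|\le 2p+1$, and let $U$ be given by Definition \ref{def:split}. Append the vertices of $U$ to $s\alpha$, and denote the resulting tuple by $x$. Then $|x|\le k-3$. By (E2), the tuple $s'\alpha'$ extends to a tuple $x'\equiv x$. From now on, colors, cells and clusters refer to $\chi_x$ and $\chi_{x'}$. By Lemma \ref{lm:colors}, cells of the same color in the two graphs have the same size.

By Lemma \ref{lm:union}, both $\Delta$ and $\Delta'$ are unions of cells. For every walk from $\alpha$ avoiding $s$, there is a walk from $\alpha'$ with the same sequence of colors, and this walk avoids $s'$. The converse is also true. Hence the same colors occur in $\Delta$ and in $\Delta'$.

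Let $\Lambda\subseteq\Delta$ be a cluster, and let $\Lambda'\subseteq\Delta'$ be the union of the cells of $X'$ whose colors occur in $\Lambda$. We claim that there is a color-preserving isomorphism
\[
f_\Lambda\colon X_\Lambda\to X'_{\Lambda'}.
\]
Take $C$ as in Definition \ref{def:split}, and let $y$ be the tuple $x$ with the vertices of $C\setminus U$ appended. By (S1), we have $|y|\le 2p+1+q=k-3$. Extend $x'$ to a tuple $y'\equiv y$.

Let $D$ be a component of $X-y$ that meets $\Lambda$. Then $D\subseteq\Delta\setminus\{\alpha\}$. By (S2), the component $D^*$ of $X-C$ containing $D$ has no vertex of $U$ and at most $p$ vertices of $S$. Every vertex of $N(D)$ belongs both to $S\cup U\cup C$ and to $D^*\cup C$. Therefore
\[
|N(D)|\le |C|+|D^*\cap S|\le 2p,
\]
and $D$ is good by induction. Apply Lemma \ref{lm:glue} to the union $\Gamma$ of all such components $D$. Since $\Lambda\subseteq\Gamma\cup y$, the isomorphism $g$ is defined on $\Lambda$. It preserves colors and $|\Lambda|=|\Lambda'|$, so it takes $\Lambda$ onto $\Lambda'$. Its restriction to $\Lambda$ is the required $f_\Lambda$.

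By Lemma \ref{lm:union}, the set $\Delta\cup s$ is a disjoint union of clusters and fixed vertices. Define a color-preserving bijection $f\colon\Delta\cup s\to\Delta'\cup s'$ that equals $f_\Lambda$ on each cluster $\Lambda$ and takes each fixed vertex to the unique vertex of its color. Then $f$ takes $s$ to $s'$.

It remains to see that $f$ preserves adjacency and non-adjacency. For two vertices of one cluster, this holds by the claim. Whether a vertex is adjacent to a fixed vertex is determined by their colors, in the same way in both graphs. Finally, if two cells lie in different clusters, then no edge joins them, and hence no edge joins the cells of the same colors in $X'$. Thus $f$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:split}]
Suppose that the $(k-1)$-dim WL does not distinguish $X$ and $X'$. Then the empty tuples are equivalent and $|\Omega|=|\Omega'|$. All components of $X$ are good by Lemma \ref{lm:good}. So Lemma \ref{lm:glue}, with empty $y$ and $\Gamma=\Omega$, gives an isomorphism from $X$ to $X'$.
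\end{proof}

\section{Clusters and excluded minors}\label{sect:clusters}

We now show that the graphs in $\cK(H,a)$ are splittable. The next lemma is the source of the two extra vertices of $H$.

\begin{lemma}\label{lm:two}
Let $\Lambda$ be a cluster of an equitable partition of $X$, and let $\zeta\in N(\Lambda)$. Then $\Lambda$ is a disjoint union of sets $\Lambda_1$ and $\Lambda_2$ such that
\begin{enumerate}
\item[(i)] the sets $\Lambda_1\cup\{\zeta\}$ and $\Lambda_2$ are connected;
\item[(ii)] every vertex of $N(\Lambda)$ has a neighbor in $\Lambda_1$ and a neighbor in $\Lambda_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vertex $\zeta$ is fixed, so it is adjacent to all vertices of some cell $\Delta_0\subseteq\Lambda$. List the cells of $\Lambda$ as $\Delta_0,\Delta_1,\ldots$ in such a way that each cell after the first is adjacent to an earlier one, which we call its parent.

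We label the vertices of $\Lambda$ by $1$ and $2$, one cell at a time, so that both labels occur in each cell. In $\Delta_0$, one vertex gets the label $2$ and all the others get the label~$1$. Let $\Gamma$ be a later cell with parent $\Delta$. For $i=1,2$, let $\Gamma_i$ be the set of vertices of $\Gamma$ having a neighbor with label $i$ in $\Delta$. Every vertex of $\Delta$ has a neighbor in $\Gamma$, and vice versa. Hence
\[
\Gamma_1\ne\varnothing,\qquad\Gamma_2\ne\varnothing,\qquad\Gamma_1\cup\Gamma_2=\Gamma.
\]
Since $|\Gamma|\ge2$, there are distinct vertices $\gamma_1\in\Gamma_1$ and $\gamma_2\in\Gamma_2$. Give $\gamma_i$ the label $i$, and give every other vertex of $\Gamma$ the label of one of its neighbors in $\Delta$.

Let $\Lambda_i$ be the set of vertices with label $i$. Each of them is joined to $\Delta_0$ by a path inside $\Lambda_i$. As $\Lambda_2\cap\Delta_0$ is a single vertex and $\zeta$ is adjacent to all of $\Delta_0$, we obtain (i). A vertex of $N(\Lambda)$ is adjacent to a whole cell of $\Lambda$, and this gives (ii).
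\end{proof}

\begin{theorem}\label{theo:clusters}
Let $H$ be a $2$-apex forest with $h$ vertices. Then every graph $X\in\cK(H,a)$ is $(h+a,\,2h+a-1)$-splittable.
\end{theorem}
\begin{proof}
Let $t_1$ and $t_2$ be vertices of $H$ whose deletion leaves a forest $F$. Choose a tree $T$ on the vertex set of $H$ that contains $F$ as a subgraph.

Let $S\subseteq\Omega$. Take $A$ and $Y$ as in Lemma \ref{lm:bag}, and put $G=X-A$. Then (L1) holds. If (L2) fails for a set $C_0$, then Definition \ref{def:split} is satisfied by $U=C=A\cup C_0$. So we may assume (L2). Let $U_0$ and $B_t$ be the sets given by Lemma \ref{lm:tree} for the tree $T$, and put
\[
U=A\cup U_0.
\]

Let $\Lambda$ be a cluster of an equitable partition of $X$ in which all vertices of $S\cup U$ are fixed. If $\Lambda$ does not meet $L(U_0)$, then $C=U$ satisfies (S1) and (S2). Otherwise Lemma \ref{lm:union} gives $\Lambda\subseteq L(U_0)$, because $L(U_0)$ is a component of $X-U$ containing a vertex of $S$. Put
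\[
Z=N(\Lambda)\setminus A\subseteq U_0\cup L(U_0).
\]
Note that every path of $G$ from $U_0$ to $\Lambda$ meets $Z$ before it enters $\Lambda$.

We claim that $G$ does not contain $h$ disjoint paths from $U_0$ to $Z$. Suppose that it does. Each of them contains exactly one vertex of $U_0$, and we may assume that it meets $Z$ only in its last vertex. Then the paths lie in $U_0\cup L(U_0)$ and avoid $\Lambda$. Let $P_t$ be the vertex set of the path starting in $B_t$, and let $\zeta_t$ be its last vertex. Apply Lemma \ref{lm:two} with $\zeta=\zeta_{t_1}$, and define
\[
M_t=\begin{cases}
B_t\cup P_t\cup\Lambda_i &\text{if $t=t_i$, where $i=1,2$,}\\
B_t\cup P_t &\text{if $t$ is a vertex of $F$.}
\end{cases}
\]
The sets $M_t$ are connected in $G$ and meet $Y$. They are pairwise disjoint, since the sets $B_t$ avoid $L(U_0)$. By Lemma \ref{lm:two}(ii), every $\zeta_t$ has neighbors in both $\Lambda_1$ and $\Lambda_2$. So each of $M_{t_1}$ and $M_{t_2}$ is adjacent to all the other sets $M_t$.

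By Lemma \ref{lm:trace}, the sets $M_t\cap Y$ are connected in $\torso GY$, and each of $M_{t_1}\cap Y$ and $M_{t_2}\cap Y$ is adjacent there to all the others. The adjacencies required by the edges of $F$ are provided by Lemma \ref{lm:tree}(ii). Thus we have a model of $H$ in $\torso GY$, contrary to Lemma \ref{lm:bag}. The claim is proved.

By Menger's theorem, some set $C_0$ of at most $h-1$ vertices of $G$ meets all paths of $G$ from $U_0$ to $Z$, and hence all paths of $G$ from $U_0$ to $\Lambda$. The set $C=A\cup C_0$ satisfies (S1). Let $D$ be a component of $X-C=G-C_0$ that meets $\Lambda$. Then $D$ is disjoint from $U$. As $D$ meets $L(U_0)$, it follows that $D\subseteq L(U_0)$. By Lemma \ref{lm:tree}(iii), we have $D\ne L(C_0)$, that is, $D$ is not $S$-large. This proves (S2).
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sums}}\label{sect:main}

Let $X\in\cK(H,a)$. By Theorems \ref{theo:clusters} and \ref{theo:split},
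\[
\dimwl(X)\le 2(h+a)+(2h+a-1)+3=4h+3a+2,
\]
which proves Theorem \ref{thm:sums}. An $H$-minor-free graph belongs to $\cK(H,0)$, as is seen from the tree decomposition with one bag. This gives the upper bound in Theorem~\ref{thm:main}.

For the lower bound, we use the following result of \cite{CFI}: there is a constant $b$ such that, for every $d\ge1$, some graph with at most $bd$ vertices and at most $bd$ edges has WL dimension at least $d$. Every graph with fewer than $h$ vertices is $H$-minor-free. So the dimension of the class is at least $\max\{1,\lfloor (h-1)/b\rfloor\}$, and Theorem \ref{thm:main} is proved. Corollary \ref{cor:k3t} is the case $H=K_{3,t}$, $h=t+3$. \qed

\begin{remark}\label{rem:limit}
The same examples show that, for any graph $H$ with $m$ edges, the class of $H$-minor-free graphs has WL dimension at least $\lfloor (m-1)/b\rfloor$. For $H=K_h$ this is quadratic in $h$, so some restriction on $H$ is necessary in Theorem \ref{thm:main}. We have not been able to decide whether the dimension is linear in $h$ when $H$ is a forest plus a fixed number $s\ge3$ of vertices.
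\end{remark}

\begin{thebibliography}{99}

\bibitem{BRST}
D.~Bienstock, N.~Robertson, P.~Seymour, and R.~Thomas, \emph{Quickly excluding a forest}, J. Combin. Theory Ser. B \textbf{52} (1991), 274--283.

\bibitem{CFI}
J.-Y. Cai, M.~F\"urer, and N.~Immerman, \emph{An optimal lower bound on the number of variables for graph identification}, Combinatorica \textbf{12} (1992), 389--410.

\bibitem{D}
R.~Diestel, \emph{Graph minors I: a short proof of the path-width theorem}, Combin. Probab. Comput. \textbf{4} (1995), 27--30.

\bibitem{GMRV}
A.~Garc\'ia, P.~Montealegre, M.~R\'ios-Wilson, and J.~Valenzuela, \emph{The Weisfeiler--Leman dimension of planar graphs is two}, arXiv:2612.02788 (2026).

\bibitem{Grohe}
M.~Grohe, \emph{Descriptive complexity, canonisation, and definable graph structure theory}, Lecture Notes in Logic, vol.~47, Cambridge University Press, 2017.

\bibitem{GK}
M.~Grohe and S.~Kiefer, \emph{A linear upper bound on the Weisfeiler-Leman dimension of graphs of bounded genus}, Proc. ICALP 2019; arXiv:1904.07216.

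\bibitem{GN}
M.~Grohe and D.~Neuen, \emph{Canonisation and definability for graphs of bounded rank width}, Proc. LICS 2019; arXiv:1901.10330.

\bibitem{GNW}
M.~Grohe, D.~Neuen, and D.~Wiebking, \emph{Isomorphism testing for graphs excluding small minors}, Proc. FOCS 2020; arXiv:2004.07671.

\bibitem{GGP}
J.~Guo, A.~L. Gavrilyuk, and I.~Ponomarenko, \emph{On the Weisfeiler-Leman dimension of permutation graphs}, arXiv preprint (2023).

\bibitem{Hella}
L.~Hella, \emph{Logical hierarchies in PTIME}, Inform. and Comput. \textbf{129} (1996), 1--19.

\bibitem{KN}
S.~Kiefer and D.~Neuen, \emph{The power of the Weisfeiler--Leman algorithm to decompose graphs}, SIAM J. Discrete Math. \textbf{36} (2022), 252--298.

\bibitem{KPS}
S.~Kiefer, I.~Ponomarenko, and P.~Schweitzer, \emph{The Weisfeiler-Leman dimension of planar graphs is at most 3}, J. ACM \textbf{66} (2019); arXiv:1708.07354.

\bibitem{LS}
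A.~Leaf and P.~Seymour, \emph{Tree-width and planar minors}, J. Combin. Theory Ser. B \textbf{111} (2015), 38--53.

\bibitem{LY}
C.-H. Liu and Y.~Yoo, \emph{Tree-width of a graph excluding an apex-forest or a wheel as a minor}, arXiv:2509.09895 (2025).

\bibitem{Neuen}
D.~Neuen, \emph{Isomorphism testing parameterized by genus and beyond}, arXiv:2106.14869 (2021).

\bibitem{RS}
N.~Robertson and P.~D. Seymour, \emph{Graph minors. XIII. The disjoint paths problem}, J. Combin. Theory Ser. B \textbf{63} (1995), 65--110.

\end{thebibliography}

\end{document}
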